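\documentclass[11pt,leqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}
\makeatletter
\renewcommand{\part}{\@startsection{part}{0}%
  \z@{5ex plus 1ex minus 1ex}{3ex plus 1ex}%
  {\centering\normalfont\Large\bfseries}}
\makeatother

\begin{document}

\title{Short proofs of the metric Poincar\'e inequalities for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

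\thanks{2020 \textit{Mathematics Subject Classification}: 05C12, 05C48, 05C80, 46B85.}
\thanks{\textit{Key words}: nonlinear spectral gaps, random regular graphs, expanders, extrapolation.}

\begin{abstract}
Altschuler, Dodos, Tikhomirov and Tyros proved two theorems on the Poincar\'e constant of a regular graph with respect to an arbitrary metric space. The first compares the constants for different exponents when the graph is an expander. The second bounds the constant by $O_d(\min\{\log n,\log\log N\})$, with high probability, when the graph is a random $d$-regular graph on $n$ vertices and the space has $N$ points. We give short and elementary proofs of both. The first follows from the scalar Poincar\'e inequality and one truncation. The second follows from one count: an expander that violates the bound contains a forest whose roots confine a fixed proportion of the other edges to a sparse set of pairs, and few graphs have such a forest.
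\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

Fix an integer $d\ge 3$ and a $d$-regular graph $G=(V_G,E_G)$ with $n$ vertices. Writing $\partial S$ for the set of edges with exactly one endpoint in $S\subseteq V_G$, the \emph{Cheeger constant} of $G$ is
\[ h(G):=\min\Big\{\frac{|\partial S|}{|S|}\colon 0<|S|\le \frac n2\Big\}. \]
When $h(G)$ is large, a real function on $V_G$ that varies little along a typical edge also varies little between two typical vertices. For maps into a metric space, the same phenomenon is measured by the following quantity, for which we use the notation of Mendel and Naor \cite{MN14}.

\begin{definition}[Poincar\'e constant]\label{def-gamma}
Given a metric space $\cM=(M,\varrho)$ and $p>0$, we write $\gamma(G,\varrho^p)$ for the least $\gamma\in[0,\infty]$ such that every map $f\colon V_G\to M$ obeys
\[ \frac1{n^2}\sum_{u,v\in V_G}\varrho\big(f(u),f(v)\big)^p\le
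\frac{\gamma}{|E_G|}\sum_{\{u,v\}\in E_G}\varrho\big(f(u),f(v)\big)^p. \]
\end{definition}

Upper bounds on $\gamma(G,\varrho^p)$ have served as obstructions to embedding $G$ into $\cM$ since the works of Linial--London--Rabinovich \cite{LLR95} and Matou\v{s}ek \cite{Ma97}; see \cite{Es22} for a survey. Most of the known bounds rely on linear structure or on curvature in the target. Altschuler, Dodos, Tikhomirov and Tyros \cite{ADTT} recently established two that hold for all metric spaces. Their proofs, which are the only ones we know of, are long.

Here we reprove both theorems in full. Apart from standard inequalities, the only result we quote is the classical fact that the pairing model yields a simple graph with probability bounded away from zero.

\subsection{Extrapolation between exponents}

Matou\v{s}ek \cite{Ma97} showed how to pass from one exponent to another in scalar Poincar\'e inequalities, and his principle is now known for all normed spaces \cite{dLdS21}. The first main result of \cite{ADTT} is its metric version.

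\begin{theorem}[Extrapolation; {\cite[Theorem 1.2]{ADTT}}]\label{thm-extra}
Suppose that $G$ is $d$-regular with $h(G)>0$, and put $\kappa:=d/h(G)$. For all $0<p\le q<\infty$ there is a constant $C=C(\kappa,p,q)$ such that every metric space $(M,\varrho)$ satisfies
\[ \gamma(G,\varrho^p)\le C\,\gamma(G,\varrho^q)
\qquad\text{and}\qquad
\gamma(G,\varrho^q)\le C\,\gamma(G,\varrho^p)^{q/p}. \]
\end{theorem}

\begin{remark}[Constants]
Our $C$ is polynomial in $\kappa$ (Theorem \ref{thm-extra-quant}), whereas the constants in \cite{ADTT} are exponential in $\kappa$. It is asked in \cite[Remark 1.3]{ADTT} whether any dependence on the graph is needed. Remark \ref{rem-universal} shows that none is needed when $p\le1$. We do not settle the case $p>1$.
\end{remark}

\subsection{Poincar\'e inequalities for random graphs}

For $n>d$ with $dn$ even, let $G(n,d)$ be the family of $d$-regular graphs with vertex set $[n]:=\{1,\dots,n\}$, and let $\mathbb{P}_{G(n,d)}$ be the uniform distribution on it. Naor \cite{Na21} bounded the Poincar\'e constant of an expander with respect to a normed space by the logarithm of the dimension. The second main result of \cite{ADTT} is an analogue for random graphs and finite metric spaces, in which $\log|M|$ plays the role of the dimension.

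\begin{theorem}[Random graphs; {\cite[Theorem 1.5]{ADTT}}]\label{thm-random}
There is an absolute constant $C$ with the following property. If $n>d\ge3$, $dn$ is even, and $(M,\varrho)$ is a metric space with $3\le N:=|M|<\infty$, then
\[ \mathbb{P}_{G(n,d)}\Big[\gamma(G,\varrho)\le C\min\{\log n,\ \log\log N\}\Big]\ge 1-O_d\big(n^{-1/4}\big). \]
\end{theorem}

\begin{remark}[Constants]
In \cite{ADTT}, both $C$ and the exponent of $n$ in the error term are allowed to depend on $d$. In our proof the term $n^{-1/4}$ only accounts for the graphs that fail to be expanders. The remaining exceptions have probability $O_d(e^{-dn/2})$.
\end{remark}

\begin{remark}[Optimality and applications]
The order of the bound is optimal \cite[Section 11]{ADTT}. We refer to the same paper for its consequences for bi-Lipschitz distortion and for the size of universal metric spaces.
\end{remark}

\section{Outline of the proofs: main ideas and earlier work}\label{sec-outline}

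Given $f\colon V_G\to M$, call $\varrho(f(u),f(v))$ the \emph{length} of the pair $\{u,v\}$.

\subsection{Heavy balls}

Suppose that a ball of radius $t$ in $\cM$ contains the images of $\eps n$ vertices. The distance from $f(v)$ to this ball is a real function that vanishes on a set of density $\eps$, so the scalar Poincar\'e inequality controls it. Hence the mean length of all pairs is at most $2t$ plus a constant times the mean length of the edges (Lemma \ref{lem-ball}). This takes the place of the estimate for non-concentrated maps, \cite[Proposition 4.3]{ADTT}, which is proved there by a multiscale path count.

\subsection{Extrapolation}

We take a smallest ball, centered at a value of $f$, that contains the images of half the vertices. Lemma \ref{lem-ball} then gives the passage from $p$ to $q$ at once. For the passage from $q$ to $p$, we move to the center every vertex whose image lies outside the doubled ball. The idea of collapsing an exceptional set to a point comes from \cite[Lemma 4.6]{ADTT}, where that set is built by a recursion.

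\subsection{Random graphs}

Let $G$ be an expander and let $f$ violate the bound of Theorem \ref{thm-random}. After discarding the long edges and pruning, we cover what is left of $G$ by disjoint trees, each with at least $2\log N$ vertices and of depth $O(\log\log N)$. Recording $f$ at the roots takes only $O(n)$ bits, and it determines $f$ on the trees up to a small error. By Lemma \ref{lem-ball}, only an $\eps$-fraction of all pairs of vertices have nearby roots. Yet every surviving edge is such a pair, and since $d\ge3$, a sixth of the edges of $G$ survive and lie outside the trees. In a count of graphs, these edges contribute a factor $\eps^{dn/12}$.

Recording $f$ on a sparse set of ``seeds'', and then testing further edges against the distances between seeds, is the compression method of \cite{ADTT}. Related union bounds for random regular graphs appear in \cite{AT25,ADTT25}, and counting as an obstruction to embeddings goes back at least to \cite{Ma96}. Pruning is a standard operation on expanders \cite{Up94,SW19}.

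The difference lies in the treatment of the dependence between the seeds and the edges. In \cite{ADTT} the seeds are fixed, and only a vanishing proportion of the edges (as $N$ grows) is held back for the test. Decoupling the two requires a multistage model of the random graph and a long analysis of its typical vertices. We let the forest depend on $G$ and $f$ in an arbitrary way, and sum over all forests. This loses a factor $e^{O(dn)}$, which $\eps^{dn/12}$ absorbs. We also need no reduction to spaces of bounded aspect ratio, because the sparse set of pairs is specified by its size and not by a distance scale. The theorems of Bourgain, Friedman and Hajnal--Szemer\'edi and the local tree-likeness of random graphs, all used in \cite{ADTT}, play no role.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}

Graphs are finite and simple, and logarithms are natural. In a graph $H$, we write $\dist_H$ for the path distance (infinite between different components) and $B_H(v,r)$ for the closed ball. For $p\ge1$ and $f\colon V_G\to M$, put
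\[ A_p(f):=\Big(\frac1{n^2}\sum_{u,v\in V_G}\varrho\big(f(u),f(v)\big)^p\Big)^{1/p},\qquad
D_p(f):=\Big(\frac1{|E_G|}\sum_{\{u,v\}\in E_G}\varrho\big(f(u),f(v)\big)^p\Big)^{1/p}. \]
For $\phi\colon V_G\to\mathbb{R}$, the norm $\|\phi\|_p$ refers to the uniform probability measure. We call a $d$-regular graph $G$ a \emph{$\kappa$-expander} if $h(G)\ge d/\kappa$. As $h(G)\le d$, this forces $\kappa\ge1$.

\subsection{The pairing model}\label{subsec-pairing}

Take $n$ cells of $d$ points each, choose one of the $(dn-1)!!$ perfect matchings of the points uniformly at random, and contract each cell to a vertex. Every member of $G(n,d)$ comes from exactly $(d!)^n$ matchings. For fixed $d$, the probability that the resulting multigraph is simple tends to $e^{-(d^2-1)/4}$ \cite{BC78,Bo80}. It is therefore at least some $c_d>0$ for all $n>d$ with $dn$ even. With $a:=dn/2$, the bounds $(2a-1)!!\ge a!\ge(a/e)^a$ and $d!\le d^d$ give
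\begin{equation}\label{eq-total}
|G(n,d)|\ge c_d\,\frac{(2a-1)!!}{(d!)^n}\ge c_d\Big(\frac{n}{2ed}\Big)^a.
\end{equation}

Random regular graphs are well known to be expanders \cite{Bo88}. Appendix \ref{app} contains the usual first moment proof, in a form that gives a polynomial rate.

\begin{lemma}\label{lem-expansion}
We have $\mathbb{P}_{G(n,d)}\big[h(G)<d/200\big]=O_d(n^{-1/4})$.
\end{lemma}

\subsection{Heavy balls}

The next lemma is the level-set proof of the scalar Poincar\'e inequality, combined with Matou\v{s}ek's use of H\"older's inequality \cite{Ma97}.

\begin{lemma}\label{lem-ball}
Let $G$ be a $\kappa$-expander, and let $f\colon V_G\to M$, $x\in M$, $t\ge0$ and $0<\eps\le1$. Suppose that $\varrho(f(v),x)\le t$ for at least $\eps n$ vertices $v$, and put $\phi(v):=\max\{\varrho(f(v),x)-t,\,0\}$. Then for every $p\ge1$,
\[ \|\phi\|_p\le\frac{p\kappa}{\eps}\,D_p(f)\qquad\text{and}\qquad A_p(f)\le 2t+\frac{2p\kappa}{\eps}\,D_p(f). \]
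\end{lemma}

\begin{proof}
For $s>0$, the set $S=\{\phi^p>s\}$ misses at least $\eps n$ vertices, so
\[ |\partial S|\ge \frac d\kappa\min\{|S|,n-|S|\}\ge\frac{\eps d}{\kappa}|S|. \]
Integrating over $s$, and using $|\phi(u)-\phi(v)|\le\varrho(f(u),f(v))$, we get
\[ \frac{\eps dn}{\kappa}\|\phi\|_p^p\le\sum_{\{u,v\}\in E_G}|\phi(u)^p-\phi(v)^p|
\le p\sum_{\{u,v\}\in E_G}\varrho\big(f(u),f(v)\big)\max\{\phi(u),\phi(v)\}^{p-1}. \]
By regularity, the mean of $\max\{\phi(u),\phi(v)\}^p$ over the edges is at most $2\|\phi\|_p^p$. So H\"older's inequality bounds the right-hand side by $p\,dn\,D_p(f)\|\phi\|_p^{p-1}$, which proves the first estimate. The second follows from it, because $\varrho(f(u),f(v))\le2t+\phi(u)+\phi(v)$.
\end{proof}

\part{Extrapolation between exponents}

\section{Proof of Theorem \ref*{thm-extra}}\label{sec-extra}

If $p<1$, then $\varrho^p$ is a metric, and the theorem for $(\varrho,p,q)$ is the theorem for $(\varrho^p,1,q/p)$. As in \cite{ADTT}, it thus suffices to treat $p\ge1$.

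\begin{theorem}[Quantitative form]\label{thm-extra-quant}
In the setting of Theorem \ref{thm-extra}, write $\gamma_p:=\gamma(G,\varrho^p)$. If $1\le p\le q<\infty$, then
\[ \gamma_q\le(12q\kappa)^q\,\gamma_p^{q/p}\qquad\text{and}\qquad \gamma_p\le6\cdot4^q(8p\kappa)^p\,\gamma_q. \]
\end{theorem}

\begin{proof}
Both constants vanish if $|M|=1$, so assume $|M|\ge2$. Sending a set that attains $h(G)$ to one point, and its complement to another, shows that
\begin{equation}\label{eq-lower}
\gamma_p,\gamma_q\ge\kappa/2\ge1/2.
\end{equation}
Fix $f\colon V_G\to M$. Let $t\ge0$ be the least number for which some $x\in f(V_G)$ satisfies $\varrho(f(v),x)\le t$ for at least $n/2$ vertices $v$, and fix such an $x$. By minimality, for each $u$ there are fewer than $n/2$ vertices $v$ with $\varrho(f(u),f(v))<t$. Hence
\begin{equation}\label{eq-median}
\varrho\big(f(u),f(v)\big)\ge t\quad\text{for at least half of the pairs }(u,v)\in V_G\times V_G.
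\end{equation}
We use Lemma \ref{lem-ball} with these $x$ and $t$, and with $\eps=1/2$.

\smallskip
\noindent\emph{From $p$ to $q$.} By \eqref{eq-median}, $t\le2A_p(f)\le2\gamma_p^{1/p}D_p(f)\le2\gamma_p^{1/p}D_q(f)$. So the lemma gives
\begin{equation}\label{eq-up}
A_q(f)\le\big(4\gamma_p^{1/p}+4q\kappa\big)D_q(f).
\end{equation}
By \eqref{eq-lower}, the bracket is at most $12q\kappa\gamma_p^{1/p}$.

\smallskip
\noindent\emph{From $q$ to $p$.} Since $A_p(f)\le2t+4p\kappa D_p(f)$ and $6\cdot4^q\gamma_q\ge1$, it is enough to prove that
\begin{equation}\label{eq-t}
t\le2p\kappa\,(6\cdot4^q\gamma_q)^{1/p}D_p(f).
\end{equation}
We may assume $t>0$. Put $b:=(2p\kappa D_p(f)/t)^p$ and $Z:=\{v\colon\varrho(f(v),x)>2t\}=\{\phi>t\}$. The lemma and Markov's inequality give $|Z|\le bn$.

Let $g$ be equal to $x$ on $Z$ and to $f$ elsewhere. An edge that misses $Z$ has the same length under $g$ as under $f$, and this length is at most $4t$. At most $2b|E_G|$ edges meet $Z$, and each has length at most $2t$ under $g$. Therefore
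\[ D_q(g)^q\le(4t)^{q-p}D_p(f)^p+2b(2t)^q\le2b(4t)^q. \]
At most $2bn^2$ of the pairs in \eqref{eq-median} meet $Z$, and the others still have length at least $t$ under $g$. Thus
\begin{equation}\label{eq-down}
\frac12\le2b+\frac{A_q(g)^q}{t^q}\le2b+\frac{\gamma_qD_q(g)^q}{t^q}.
\end{equation}
The right-hand side is at most $2b+2\cdot4^q\gamma_qb\le3\cdot4^q\gamma_qb$, and \eqref{eq-t} follows.
\end{proof}

\begin{remark}[No dependence on the graph for $p\le1$]\label{rem-universal}
By the reduction above, we may take $p=1$. Then \eqref{eq-lower} and \eqref{eq-up} give $\gamma_q\le(4+8q)^q\gamma_1^q$.

For the other direction, let $Z_s:=\{v\colon\varrho(f(v),x)>s\}$. An edge lies in $\partial Z_s$ only for $s$ in an interval no longer than the edge. Hence $|\partial Z_s|\le|E_G|D_1(f)/t$ for some $s\in[2t,3t]$. Define $g$ with $Z_s\subseteq Z$ in place of $Z$. Then
\[ D_q(g)^q\le(6t)^{q-1}D_1(f)+(3t)^qD_1(f)/t\le6^qt^{q-1}D_1(f). \]
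Now \eqref{eq-down} and $\kappa\le2\gamma_q$ yield $t\le2(8+6^q)\gamma_qD_1(f)$, and so $\gamma_1\le(40+4\cdot6^q)\gamma_q$.
\end{remark}

\part{Poincar\'e inequalities for random regular graphs}

\section{Main technical results, and proof of Theorem \ref*{thm-random}}\label{sec-technical}

Throughout this part, $n$, $d$ and $(M,\varrho)$ are as in Theorem \ref{thm-random}, and
\[ a:=\frac{dn}{2},\qquad \eps:=e^{-42},\qquad L:=2\log N\ge2. \]
We identify a forest on $[n]$ with its edge set $F$, and write $V(F)$ for the set of endpoints of its edges.

\begin{definition}[Templates, and compressible graphs]\label{def-template}
A \emph{template} is a pair $(F,g)$, where $F\subseteq\binom{[n]}2$ is a forest each of whose trees has at least $L$ vertices, and $g\colon V(F)\to M$ is constant on each tree. The sets
\[ Q_s(F,g):=\Big\{\{u,v\}\in\tbinom{V(F)}2\colon\varrho\big(g(u),g(v)\big)\le s\Big\},\qquad s\in\mathbb{R}, \]
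are nested, and they are empty for $s<0$. Let $Q(F,g)$ be the largest of them that has at most $\eps n^2/2$ elements.

A graph $G\in G(n,d)$ is \emph{compressible} if there is a template $(F,g)$ such that $F\subseteq E_G$ and at least $a/6$ edges of $E_G\setminus F$ belong to $Q(F,g)$.
\end{definition}

The theorem rests on two propositions. The first is deterministic, and the second makes no use of expansion.

\begin{proposition}[Compression]\label{prop-compress}
Let $G\in G(n,d)$ be a $\kappa$-expander, and put $m:=\lceil4\kappa\log\min\{n,L\}\rceil$. If $\gamma(G,\varrho)>324\kappa m+2\kappa/\eps$, then $G$ is compressible.
\end{proposition}

\begin{proposition}[Counting]\label{prop-count}
We have $\mathbb{P}_{G(n,d)}[G\text{ is compressible}]\le c_d^{-1}e^{-dn/2}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-random}]
Take $\kappa=200$. By Lemma \ref{lem-expansion} and Proposition \ref{prop-count}, with probability $1-O_d(n^{-1/4})$ the graph $G$ is a $\kappa$-expander and is not compressible. In that case $\gamma(G,\varrho)\le324\kappa m+2\kappa/\eps$ by Proposition \ref{prop-compress}. Put $\mu:=\min\{\log n,\log\log N\}$. Since $m\le1+4\kappa(\mu+\log2)$ and $\mu\ge\log\log3>0$, this bound is at most an absolute constant times $\mu$.
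\end{proof}

\section{Proof of Proposition \ref*{prop-compress}}\label{sec-compress}

We begin with the form of expander pruning that we need.

\begin{lemma}[Pruning]\label{lem-prune}
Let $G\in G(n,d)$ be a $\kappa$-expander, and let $T\subseteq E_G$ with $|T|\le a/(18\kappa)$. Then $G$ has a subgraph $H$ such that $E_H\cap T=\emptyset$, $|E_H|\ge5a/6$, and every $Y\subseteq V_H$ with $|Y|\le n/4$ has at least $|Y|/(2\kappa)$ neighbors in $H$ outside $Y$.
\end{lemma}

\begin{proof}
Put $h:=d/\kappa$. Among the sets $X\subseteq[n]$ with $|X|\le n/2$ and $|\partial X\setminus T|\le h|X|/2$, choose one of maximum size; the empty set is a candidate. From $h|X|\le|\partial X|\le h|X|/2+|T|$ we get $|X|\le2|T|/h\le n/18$. Obtain $H$ from $G$ by deleting the edges in $T$ and the vertices in $X$. The number of edges lost is at most
\[ |T|+d|X|\le(1+2\kappa)|T|\le a/6. \]

Let $Y\subseteq V_H$ with $0<|Y|\le n/4$. As $|X\cup Y|\le n/2$, the maximality of $X$ gives
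\[ |\partial(X\cup Y)\setminus T|>h|X|/2+h|Y|/2. \]
Each edge counted here either lies in $\partial X\setminus T$ or is an edge of $H$ leaving $Y$. So more than $h|Y|/2$ edges of $H$ leave $Y$, and they reach at least $h|Y|/(2d)=|Y|/(2\kappa)$ vertices.
\end{proof}

We turn to the proposition. Choose $f\colon[n]\to M$ with $A_1(f)>(324\kappa m+2\kappa/\eps)D_1(f)$, and put $\lambda:=18\kappa D_1(f)$. Lemma \ref{lem-ball}, applied with $p=1$ and $t=9m\lambda$, shows that
\begin{equation}\label{eq-light}
\big|\{v\in[n]\colon\varrho(f(v),x)\le9m\lambda\}\big|<\eps n\qquad\text{for every }x\in M.
\end{equation}

\subsection*{Step 1: discarding the long edges}

By Markov's inequality, at most $a/(18\kappa)$ edges have length greater than $\lambda$. Let $H$ be the subgraph that Lemma \ref{lem-prune} provides for this set of edges. Then
\begin{equation}\label{eq-lip}
\varrho\big(f(u),f(v)\big)\le\lambda\qquad\text{for all }\{u,v\}\in E_H.
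\end{equation}
Let $v\in V_H$. By \eqref{eq-light} and \eqref{eq-lip}, $|B_H(v,m)|<\eps n\le n/4$. So Lemma \ref{lem-prune} applies to all the balls $B_H(v,j)$ with $j<m$, and it gives
\[ |B_H(v,m)|\ge\Big(1+\frac1{2\kappa}\Big)^m\ge e^{m/(4\kappa)}\ge\min\{n,L\}. \]
The ball has fewer than $n$ vertices, so $|B_H(v,m)|\ge L$.

\subsection*{Step 2: the template}

Let $S\subseteq V_H$ be a maximal set whose points are at mutual $H$-distance greater than $2m$. By maximality, $\dist_H(v,S)\le2m$ for all $v\in V_H$. Join each $v\in V_H\setminus S$ to one of its $H$-neighbors that is closer to $S$. These edges form a forest $F\subseteq E_H$, and following them from $v$ leads to a root $r(v)\in S$ in $\dist_H(v,S)$ steps.

If $s\in S$ and $v\in B_H(s,m)$, then $\dist_H(s,r(v))\le2m$, so $r(v)=s$. Thus the tree rooted at $s$ contains $B_H(s,m)$ and has at least $L\ge2$ vertices. It follows that $V(F)=V_H$, and that $F$ and $g:=f\circ r$ form a template. By \eqref{eq-lip},
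\begin{equation}\label{eq-approx}
\varrho\big(f(v),g(v)\big)\le2m\lambda\qquad\text{for all }v\in V_H.
\end{equation}

\subsection*{Step 3: the remaining edges}

Put $Q:=Q_{5m\lambda}(F,g)$. By \eqref{eq-approx}, every $\{u,v\}\in Q$ satisfies $\varrho(f(u),f(v))\le9m\lambda$. So \eqref{eq-light} gives $|Q|\le\eps n^2/2$, and hence $Q\subseteq Q(F,g)$.

On the other hand, \eqref{eq-lip} and \eqref{eq-approx} give $\varrho(g(u),g(v))\le(4m+1)\lambda\le5m\lambda$ for every $\{u,v\}\in E_H$. That is, $E_H\subseteq Q$. Finally, $|F|\le n\le2a/3$ because $d\ge3$, so
\[ |E_H\setminus F|\ge\frac{5a}6-\frac{2a}3=\frac a6. \]
Therefore $G$ is compressible. \qed

\section{Proof of Proposition \ref*{prop-count}}\label{sec-count}

Put $z:=d/n$, and give each set $W\subseteq\binom{[n]}2$ the weight $z^{|W|}$. The total weight of all such sets is
\begin{equation}\label{eq-all}
\sum_Wz^{|W|}=(1+z)^{\binom n2}\le e^{zn^2/2}=e^a.
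\end{equation}
If $|Q|\le\eps n^2/2$, then the total weight of the large subsets of $Q$ is much smaller:
\begin{equation}\label{eq-sparse}
\sum_{R\subseteq Q,\ |R|\ge a/6}z^{|R|}\le\eps^{a/6}\sum_{R\subseteq Q}\Big(\frac z\eps\Big)^{|R|}
\le\eps^{a/6}e^{z|Q|/\eps}\le e^{-7a}e^a=e^{-6a}.
\end{equation}

Let $\mathcal{C}$ be the set of compressible graphs. For each $G\in\mathcal{C}$, choose a template $(F,g)$ as in Definition \ref{def-template}. Split $E_G$ into the three disjoint sets $F$, $R:=(E_G\setminus F)\cap Q(F,g)$ and $W:=E_G\setminus(F\cup R)$. The quadruple $(F,g,R,W)$ determines $G$, and $z^a=z^{|F|}z^{|R|}z^{|W|}$.

We sum over all possible quadruples. The sums over $F$ and over $W$ are bounded by \eqref{eq-all}. Given $F$, which has at most $n/L$ trees, there are at most $N^{n/L}=e^{n/2}\le e^a$ choices of $g$. Given $F$ and $g$, the sum over $R$ is bounded by \eqref{eq-sparse}. Hence
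\[ |\mathcal{C}|\,z^a\le\sum_Fz^{|F|}\sum_g\sum_Rz^{|R|}\sum_Wz^{|W|}\le e^a\cdot e^a\cdot e^{-6a}\cdot e^a=e^{-3a}. \]
By \eqref{eq-total}, $|G(n,d)|\,z^a\ge c_d(2e)^{-a}\ge c_de^{-2a}$. Dividing, we obtain $|\mathcal{C}|/|G(n,d)|\le c_d^{-1}e^{-a}$. \qed

\appendix

\section{Proof of Lemma \ref*{lem-expansion}}\label{app}

We work in the pairing model of Subsection \ref{subsec-pairing}, at the cost of a factor $c_d^{-1}$ in the probability. Call a set of points \emph{closed} if it is a union of pairs of the matching. By symmetry, a given set of $2j$ points is closed with probability $\binom aj/\binom{2a}{2j}$, where $a=dn/2$. Since $\binom aj^2\le\binom{2a}{2j}$, and sets of odd size are never closed, a given set of $k$ points is closed with probability at most $\binom{dn}k^{-1/2}$.

Suppose that a set of $s\le n/2$ vertices has $b<ds/200$ boundary edges. Then removing some $b$ of its $ds$ points leaves a closed set. Since
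\[ \binom ns^d\le\binom{dn}{ds}\le\binom{dn}{ds-b}\binom{dn}b, \]
the probability that this happens for some set of size $s$ is at most
\[ \binom ns\sum_{b<ds/200}\binom{ds}b\binom{dn}{ds-b}^{-1/2}
\le\binom ns^{1-d/2}\Bigg(\sum_{b<ds/200}\binom{dn}b\Bigg)^{3/2}. \]
Recall that $\sum_{b\le y}\binom Kb\le(eK/y)^y$ for $0<y\le K$. As $200e\le2^{10}\le(n/s)^{10}$, the last sum is at most
\[ \Big(\frac{200en}s\Big)^{ds/200}\le\Big(\frac ns\Big)^{11ds/200}\le\binom ns^{d/18}. \]
So the probability is at most $\binom ns^{1-5d/12}\le\binom ns^{-1/4}$. The terms with $s\le4$ are each at most $n^{-1/4}$, and those with $5\le s\le n/2$ are each at most $\binom n5^{-1/4}=O(n^{-5/4})$. Their sum is $O(n^{-1/4})$. \qed

\end{document}
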